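\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}

\title[Slowly decaying almost periodic potentials]{Slowly decaying almost periodic potentials and the rigidity of spectral bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider half-line Schr\"odinger operators whose potential is an almost periodic function $W$ times a decaying envelope. If $W$ is periodic, every envelope of bounded variation preserves the absolutely continuous spectrum. We prove a converse for a large class of almost periodic $W$: every sufficiently slow envelope destroys it completely. When $W$ has nonzero mean, no smoothness or arithmetic condition is needed. The proof rests on a rigidity theorem for ergodic potentials $\lambda W$. If the Lyapunov exponent vanishes on an interval of energies for a set of couplings $\lambda$ of positive measure, then some band persists for all $\lambda$ and carries a fixed density of states. As another consequence, we obtain Cantor spectrum for almost every small multiple of a given analytic quasi-periodic potential, such as $\cos x+\cos\sqrt2x$. We also treat discrete operators.
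\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the half-line Schr\"odinger operator
\begin{equation}\label{1.1}
(Hu)(x)=-u''(x)+\gamma(x)W(x)u(x)
\end{equation}
on $L^2(0,\infty)$, with any self-adjoint boundary condition at $0$. Here $W$ is a real almost periodic function in the sense of Bohr, and the envelope $\gamma$ is real, bounded, and tends to $0$. The essential spectrum is $[0,\infty)$. We ask whether the absolutely continuous (a.c.) spectrum survives when $\gamma$ is monotone but decays arbitrarily slowly.

A subset of $\R$ is \emph{relatively dense} if it meets every interval of some fixed length. We say that $W$ has \emph{recurrent extrema} if each of the values $\sup W$ and $\inf W$ is attained on a relatively dense set. Periodic functions have this property. The function $\cos x+\cos\sqrt2x$ does not. Nor does $F(\nu x)$, if $F$ is continuous on $\mathbb T^d$ with $d\ge2$, has finitely many maximum points, and $\nu$ has rationally independent entries.

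\begin{thm}\label{T1.1}
Let $W$ be a real almost periodic function without recurrent extrema. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item the mean value of $W$ is not zero;
\item $W$ has a bounded primitive, and for some $\alpha\in(0,1)$,
\begin{equation}\label{1.2}
W(x)=\sum_k c_ke^{-i\phi_kx},\qquad \sum_k|c_k|^\alpha<\infty .
\end{equation}
\end{enumerate}
Then there is a continuous function $\varepsilon:(0,\infty)\to(0,\infty)$ such that $H$ has no a.c.\ spectrum whenever $\gamma\in C^1[0,\infty)$ is positive, tends to $0$, and obeys $|\gamma'|\le\varepsilon(\gamma)$. In particular, this happens for some decreasing $\gamma$.
\end{thm}

For any bounded $W$, the condition $\gamma\in L^2$ preserves the a.c.\ spectrum, by Deift--Killip \cite{DK}. For random $W$ this cannot be improved; see Kiselev--Last--Simon \cite{KLS}. For periodic $W$, bounded variation of $\gamma$ is enough and no rate of decay is needed; see Stolz \cite{Stolz} and Golinskii--Nevai \cite{GN}. Lukic \cite{Lukic1,Lukic2,Lukic3} studied the almost periodic case, motivated in part by a question of Last. He proved in \cite{Lukic3} that the a.c.\ spectrum is preserved if $\gamma$ has bounded variation, $\gamma\in L^p$ for an integer $p\ge2$, and \eqref{1.2} holds with $\alpha<1/(p-1)$. This left open whether a rate of decay is needed at all. Theorem~\ref{T1.1} shows that it is, for each $W$ to which the theorem applies.

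The closest negative result known to us is due to Last \cite{Last}, who showed that adding a decaying potential of bounded variation can destroy the a.c.\ spectrum of a suitable operator. As in that work, a slowly varying parameter will carry each energy through regions of exponential growth. Here the parameter is the coupling constant, and the difficulty is to find such regions when almost nothing is assumed about $W$.

We do this in the general ergodic setting. Let $S^x$ be a continuous flow on a compact metric space $\Omega$, with an ergodic probability measure of full support. Let $F:\Omega\to\R$ be continuous and put $W_\omega(x)=F(S^x\omega)$. We write $L(E,\lambda)$ for the Lyapunov exponent and $N(E,\lambda)$ for the integrated density of states of
\begin{equation}\label{1.3}
-u''+\lambda W_\omega u=Eu .
\end{equation}
An almost periodic function generates such a family on its hull, where the flow is minimal.

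\begin{thm}\label{T1.2}
Let $F$ be nonconstant. Suppose that $L=0$ a.e.\ on $I\times Z$, where $I$ is an open interval and $Z\subset\R$ has positive measure. Then a.e.\ $W_\omega$ attains both $\min F$ and $\max F$. If the flow is minimal, every $W_\omega$ has recurrent extrema.
\end{thm}

Outside of this degenerate situation, then, \emph{for a.e.\ coupling the set of energies with $L>0$ has positive measure in every interval}. Avila \cite{Avila} proved that positive Lyapunov exponents are dense when the sampling function may be perturbed in an infinite-dimensional space; for generic continuous sampling functions see \cite{AD,DL}. In Theorem~\ref{T1.2} the function $F$ is given, and only the energy and the coupling vary.

\begin{cor}\label{C1.3}
Let $F$ be real analytic on $\mathbb T^d$, $d\ge2$, with finitely many maximum points, and let $\nu\in\R^d$ be Diophantine. There is $\lambda_0>0$ such that for a.e.\ $\lambda\in(-\lambda_0,\lambda_0)$, the spectrum of $-\frac{d^2}{dx^2}+\lambda F(\nu x)$ on $L^2(\R)$ is nowhere dense.
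\end{cor}

Eliasson \cite{Eliasson} proved Cantor spectrum in this regime for generic $F$. For prescribed potentials it is known for the almost Mathieu operator \cite{AJ} and for certain classes of discrete one-frequency operators containing it \cite{GJY}.

Both theorems come from the following conservation law. Let $U$ be the union of all open subsets of $\R^2$ on which $L=0$ a.e.

\begin{lemma}\label{L1.4}
Let $I$ be a nonempty bounded open interval with $I\times\{\lambda_0\}\subset U$. Then $N(\cdot,\lambda_0)$ maps $I$ onto an interval $(N_1,N_2)$, and
\[
\{(E,\lambda)\in\R^2\mid N_1<N(E,\lambda)<N_2\}\subset U .
\]
\end{lemma}

\begin{remark}
The lemma lets us move a band from weak to strong coupling, where tunneling estimates apply. Ergodicity is essential. If $L$ and $N$ are averaged over the constant potentials $W\in[-1,1]$, then $U=\{E>|\lambda|\}$, and $N$ is not constant along the edge of $U$. Ergodicity enters the proof through the identity $L=|\Im\rho|$ of Lemma~\ref{L2.1}, at complex values of $E$ and $\lambda$.
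\end{remark}

The method also applies to the difference equation
\begin{equation}\label{1.4}
u_{n+1}+u_{n-1}+\lambda W_nu_n=Eu_n .
\end{equation}

\begin{thm}\label{T1.5}
\begin{enumerate}[(i)]
\item Let $(W_n)$ be a bounded real stationary ergodic sequence. Suppose that the Lyapunov exponent of \eqref{1.4} vanishes a.e.\ on $I\times Z$, with $I,Z$ as in Theorem~\ref{T1.2}. Then there are $w\in\R$ and $k\in\mathbb N$ such that, almost surely, $w$ occurs among any $k$ consecutive terms of $(W_n)$.
\item Let $(W_n)$ be a real almost periodic sequence which is not constant on any relatively dense subset of $\mathbb Z$. Assume that it has nonzero mean, or that it has bounded partial sums and obeys \eqref{1.2} for integer $x$. Then there is a continuous $\varepsilon:(0,\infty)\to(0,\infty)$ such that the discrete Schr\"odinger operator on $\ell^2(\mathbb N)$ with potential $\gamma_nW_n$ has no a.c.\ spectrum whenever $\gamma_n>0$, $\gamma_n\to0$ and $|\gamma_{n+1}-\gamma_n|\le\varepsilon(\gamma_n)$.
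\end{enumerate}
\end{thm}

In particular, if the distribution of $W_0$ has no atoms, then for a.e.\ $\lambda$ the Lyapunov exponent is positive on a dense set of energies. This covers every nonconstant analytic function sampled along any minimal translation of a torus.

\begin{remark}
Three questions remain open. The proof gives no estimate of $\varepsilon$. It does not cover functions of mean zero which fail (b). Finally, the degenerate potentials in Theorems~\ref{T1.2} and \ref{T1.5}(i) include aperiodic ones. We expect, but do not prove, that the hypothesis of these theorems forces periodicity.
\end{remark}

Section~\ref{S2} collects the tools from complex analysis, and Section~\ref{S3} proves Lemma~\ref{L1.4}. Theorem~\ref{T1.2} and Corollary~\ref{C1.3} are proved in Section~\ref{S4}, Theorem~\ref{T1.1} in Section~\ref{S5}, and Theorem~\ref{T1.5} in Section~\ref{S6}.

\section{Preliminaries}\label{S2}

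We normalize $|F|\le1$ and write $\EE$ for the average over $\Omega$. The upper half-plane is $\C_+$, the unit disk is $\D$, and $\D_+=\D\cap\C_+$. If $T_x$ is the transfer matrix of \eqref{1.3} from $0$ to $x$, then
\[
L(E,\lambda)=\lim_{x\to\infty}\tfrac1x\,\EE\log\|T_x\|
\]
is defined on all of $\C^2$. It is nonnegative, locally bounded, plurisubharmonic, and invariant under complex conjugation.

Let $\cT_\pm$ be the set of $(E,\lambda)\in\C^2$ for which there is $X>0$ such that
\begin{equation}\label{2.1}
\pm\int_0^X\Im(E-\lambda W_\omega)\,|u|^2\,dx>0
\end{equation}
for all $\omega$ and all nonzero solutions $u$ of \eqref{1.3}. These sets are open, are conjugate to each other, and contain the tubes $\{\pm\Im E>|\Im\lambda|\}$. Since
\[
\tfrac{d}{dx}\Im(u'\bar u)=-\Im(E-\lambda W_\omega)|u|^2,
\]
Weyl's argument with nested disks applies on $\cT_\pm$. It gives a solution $\psi$, unique up to a factor, which decays exponentially at $\pm\infty$. On both sets we define
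\[
m_\omega(E,\lambda)=\frac{\psi'(0)}{\psi(0)},\qquad \rho(E,\lambda)=-i\,\EE\,m_\omega(E,\lambda).
\]
On both sets $m$ takes values in $\C_+$, is holomorphic in $(E,\lambda)$, and is continuous in all variables. Moreover, $\pm\Im\rho=L>0$ on $\cT_\pm$.

We use two classical results for real $\lambda$. By Johnson--Moser \cite{JM}, $N$ is continuous, $\Re\rho(E+i0,\lambda)=\pi N(E,\lambda)$ for real $E$, and
\begin{equation}\label{2.2}
\partial_E\rho(E,\lambda)=-i\int\frac{dN(t,\lambda)}{t-E},\qquad E\in\C_+ .
\end{equation}
By Kotani \cite{Kotani}, for a.e.\ $\omega$ and a.e.\ real $E$ with $L(E,\lambda)=0$,
\begin{equation}\label{2.3}
m_\omega(E+i0,\lambda)=m_\omega(E-i0,\lambda).
\end{equation}

Let $\mathcal D\subset\C^2$ be a connected open set. We say that $m$ \emph{extends} to $\mathcal D$ if every $m_\omega$ continues holomorphically to $\mathcal D$, from some fixed open subset of $\mathcal D\cap\cT_+$, with values in $\C_+$.

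We will always construct extensions for the bounded function
\[
f=\frac{m_\omega-i}{m_\omega+i}.
\]
Each construction applies equally to $1/(f-c)$ with $|c|>1$. The extended $f$ therefore omits these values $c$, and by the maximum principle $|f|<1$. So the condition $m\in\C_+$ is automatic. It is also enough to treat a.e.\ $\omega$. Indeed, by Vitali's theorem and continuity on $\cT_+$, the extension then exists for all $\omega$ and is continuous in $\omega$.

\begin{lemma}\label{L2.1}
If $m$ extends to $\mathcal D$, then so does $\rho$, and on $\mathcal D$,
\begin{equation}\label{2.4}
L=|\Im\rho|,\qquad |\rho|\le1+|E|+|\lambda|.
\end{equation}
Moreover, $L=0$ on $\mathcal D\cap\R^2$, so $\mathcal D\cap\R^2\subset U$.
\end{lemma}

\begin{proof}
By analytic continuation, $T_x$ maps the direction $m_\omega$ to $m_{S^x\omega}$. Thus $m(x)=m_{S^x\omega}$ is the logarithmic derivative of a solution $\psi$, and $m'=\lambda W_\omega-E-m^2$. By Birkhoff's theorem, for a.e.\ $\omega$ the vector $(\psi',\psi)$ has exponential growth rate $\EE\Re m=-\Im\rho$. By Oseledets' theorem, this rate is $\pm L$.

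The function
\[
\frac{d}{dx}\log(m+i)=\frac{\lambda W_\omega-E+im}{m+i}-m
\]
has mean zero, and $|m+i|\ge\max(1,|m|)$. This gives the bound on $\rho$. At a real point, $(\log\Im m)'=-2\Re m$, so $\Im\rho=0$.
\end{proof}

Two general extension theorems will be used. The edge-of-the-wedge theorem \cite{Rudin} concerns holomorphic functions on two opposite wedges whose distributional boundary values agree on an open subset of $\R^2$. They have a common extension to a complex neighborhood of that set, and the neighborhood does not depend on the functions. Bochner's tube theorem \cite[Theorem 2.5.10]{Hormander} says that a function holomorphic on a tube with connected open base extends to the tube over the convex hull of the base.

Part (ii) of the next lemma is a form of the double cone theorem; compare \cite{Vladimirov}.

\begin{lemma}\label{L2.2}
\begin{enumerate}[(i)]
\item The function $m$ extends from the two tubes $\{\pm\Im E>|\Im\lambda|\}$ to a complex neighborhood of $U$. On $U$ we have $L=0$ and $\rho=\pi N$.
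\item If $I$ is an open interval and $I\times\{\lambda_0\}\subset U$, then $U$ contains all real $(E,\lambda)$ with $2|\lambda-\lambda_0|<\dist(E,\R\setminus I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{2.3}, Fubini's theorem, the edge-of-the-wedge theorem and Lemma~\ref{L2.1}.

For (ii), write $f=\sum_kf_k(E)(\lambda-\lambda_0)^k$. The coefficients are holomorphic on $\C\setminus(\R\setminus I)$, and $|f_k(E)|\le|\Im E|^{-k}$ by Cauchy's estimate. The average of $\log|\Im E|$ over any circle of radius $r$ is at least $\log(r/2)$. Since $\log|f_k|$ is subharmonic,
\[
|f_k(E)|\le\bigl(2/\dist(E,\R\setminus I)\bigr)^k .
\]
So $m$ extends to the complex domain $2|\lambda-\lambda_0|<\dist(E,\R\setminus I)$, and Lemma~\ref{L2.1} applies.
\end{proof}

The following is a version of Bernstein's theorem on separately analytic functions; see \cite{JP}. In it, either $D$ is a bounded simply connected domain and $B\subset D$ is a closed disk, or $D$ is a half-disk and $B$ is a subset of its diameter of positive length. We write $h(\zeta)$ for the harmonic measure of $B$ seen from $\zeta\in D$. In the first case, $h=1$ on $B$.

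\begin{lemma}\label{L2.3}
Let $g(\zeta,\sigma)$ be continuous on $D\times[-1,1]$, holomorphic in $\zeta$, and bounded by $M$. Suppose that for a.e.\ $\zeta\in B$, the function $g(\zeta,\cdot)$ has a holomorphic extension to $|\sigma|<2$ bounded by $M$. In the second case, $g(\zeta,\cdot)$ denotes the boundary value, defined a.e. Then $g$ extends holomorphically to
\[
\{\zeta\in D,\ |\Re\sigma|<\tfrac12,\ |\Im\sigma|<\tfrac12h(\zeta)\}.
\]
\end{lemma}

\begin{proof}
Expand in Chebyshev polynomials, $g(\zeta,\cos\vartheta)=\sum_kg_k(\zeta)\cos k\vartheta$. The $g_k$ are holomorphic and bounded by $2M$ on $D$. Since $|\cos\vartheta|<2$ for $|\Im\vartheta|\le1$, we have $|g_k|\le2Me^{-k}$ a.e.\ on $B$. By the two-constants theorem, $|g_k|\le2Me^{-kh}$ on $D$. The series therefore converges locally uniformly for $|\Im\vartheta|<h(\zeta)$. Finally, if $\sigma=\cos\vartheta$ and $|\Re\sigma|<\frac12$, then $|\Im\vartheta|\le2|\Im\sigma|$.
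\end{proof}

The last lemma of this section combines \eqref{2.4} with subharmonicity of $L$. Informally, it says that if $m$ extends along a direction in which $N$ decreases, then $L$ must vanish. We write $z=x+iy$ and
\[
\mathcal W=\{(z,s)\in\C^2\mid |z|<1,\ |s|<2,\ |\Im s|<2y\}.
\]

\begin{lemma}\label{L2.4}
Let $\Phi_j$ be polynomial automorphisms of $\C^2$ with real coefficients, and let $\epsilon_j>0$. Assume that
\begin{enumerate}[(i)]
\item $\Phi_j$ maps the points of $\mathcal W$ with real $s$ into $\cT_+$, and $m$ extends from a neighborhood of their image to $\Phi_j(\mathcal W)$;
\item $L\circ\Phi_j\le C\epsilon_j$ for $|z|<1$, $|s|<2$, with $C$ independent of $j$;
\item $\epsilon_j^{-1}\Im\rho(\Phi_j(z,z))\to v(z)$ locally uniformly on $\D_+$.
\end{enumerate}
Then the function $|v(x+i|y|)|$ has nonnegative distributional Laplacian on $\D$.

Suppose in addition that $v$ continues harmonically to a neighborhood of $0$, vanishes there for real $z$, and has $\partial_yv(0)<0$. Then $\Phi_j(0,0)\in U$ for large $j$.
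\end{lemma}

\begin{proof}
For real $t$ with $|t|<1$, put
\[
v_{j,t}(z)=\epsilon_j^{-1}\Im\rho(\Phi_j(z,z+t)),\qquad L_{j,t}(z)=\epsilon_j^{-1}L(\Phi_j(z,z+t)).
\]
The function $v_{j,t}$ is harmonic on $\D_+$. The function $L_{j,t}$ is subharmonic on $\D$, even in $y$, bounded by $C$, and equal to $|v_{j,t}|$ on $\D_+$. The first claim follows by bounded convergence with $t=0$. We prove the second in three steps.

\emph{Boundary values.} Fix $j$ and a nonnegative $\chi\in C_c^\infty(-1,1)$. For $z\in\D_+$, the integral
\[
\int\Im\rho(\Phi_j(z,x+t+i\mu))\,\chi(t)\,dt
\]
is nonnegative at $\mu=0$. Its derivative in $\mu\in[0,y]$ is $-\int(\Re\rho)\chi'\,dt$, which is bounded by \eqref{2.4}. Hence $\int v_{j,t}(z)\chi(t)\,dt\ge-C_{j,\chi}\,y$. It follows that for a.e.\ $t$, the bounded harmonic function $v_{j,t}$ has nonnegative boundary values a.e.\ on $(-1,1)$. For such $t$,
\begin{equation}\label{2.5}
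\liminf_{z\to x_1}v_{j,t}(z)\ge0\qquad\text{for every }x_1\in(-1,1).
\end{equation}

\emph{Uniform convergence.} Let $\beta=-\partial_yv(0)$. Choose $R\in(0,\frac12)$ so that $-2\beta y\le v\le-\frac34\beta y$ on $2R\,\D_+$. Choose $\delta_j>0$ so small that $v_{j,t}\to v$ locally uniformly on $\D_+$, uniformly in $|t|<\delta_j$. The mean value inequality over disks of a small radius $r$ shows that $L_{j,t}(z)\le4\beta r+o(1)$ for $|z|\le R$, $|y|\le r$. Since $r$ is arbitrary, $v_{j,t}\to v$ uniformly on all of $R\,\D_+$.

\emph{Comparison.} Let $|t|<\delta_j$ obey \eqref{2.5}, and let $x_0\in(-\frac R2,\frac R2)$. On the upper half-disk $|z-x_0|<\frac R2$, consider the harmonic function
\[
w(z)=v_{j,t}(z)+\frac\beta4y-\frac\beta{2R}\Re(z-x_0)^2\le o(1)-\frac\beta{2R}|z-x_0|^2 .
\]
For large $j$, independently of $t$ and $x_0$, it is negative near the semicircle. Suppose that $M=\sup w>0$. Then $M=\limsup_{z\to x_1}w(z)$ at an interior point $x_1$ of the diameter. Let
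\[
q(z)=M+\frac\beta{2R}\Re(z-x_0)^2-\frac\beta4|y| .
\]
We have $v_{j,t}\le q$ and $q(x_1)>0$. By \eqref{2.5} and symmetry, $L_{j,t}\le q$ at all nonreal points near $x_1$. By upper semicontinuity, $L_{j,t}(x_1)\ge q(x_1)$. But the average of $q$ over a small circle around $x_1$ is less than $q(x_1)$, which contradicts subharmonicity.

Thus $w\le0$. Together with \eqref{2.5}, this gives $v_{j,t}(z)\to0$ as $z\to x_0$, so $L_{j,t}(x_0)=0$ by the mean value inequality. This holds for all $|x_0|<\frac R2$ and a.e.\ $|t|<\delta_j$. Hence $L=0$ a.e.\ near $\Phi_j(0,0)$.
\end{proof}

\section{Proof of Lemma~\ref{L1.4}}\label{S3}

Suppose that $(E_*-\ell,E_*+\ell)\times\{\lambda_*\}\subset U$, and let $\Lambda=\{\lambda\in\R\mid|\lambda-\lambda_*|<\ell/10\}$. For $\lambda\in\Lambda$, let $(e_-(\lambda),e_+(\lambda))$ be the component of $\{E\mid(E,\lambda)\in U\}$ which contains $E_*$. By Lemma~\ref{L2.2}(ii), it contains $(E_*-\frac45\ell,E_*+\frac45\ell)$. By the same lemma, $e_\pm$ are Lipschitz with constant $2$, except that $e_+$ may be identically $+\infty$.

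We will show that $N$ is constant along each finite edge. We treat $e=e_+$ and put
\[
n(\lambda)=N(e(\lambda),\lambda).
\]
For the lower edge, apply the same argument to $m(-E,-\lambda)$, $L(-E,-\lambda)$ and $-\rho(-E,-\lambda)$, which have all the properties used below.

\begin{lemma}\label{L3.1}
Near each point of $\Lambda$, the function $e(\lambda)-C\lambda^2$ is concave for some $C$.
\end{lemma}

\begin{proof}
Let $[\lambda_1-d,\lambda_1+d]\subset\Lambda$ and put $x_\pm=E-e(\lambda_1)+d\pm3(\lambda-\lambda_1)$. If $\Im x_+$ and $\Im x_-$ have the same sign, then $|\Im E|>|\Im\lambda|$. The set
\[
G=\{x_+>0,\ x_->0,\ |\lambda-\lambda_1|<d,\ E<e(\lambda)\}
\]
lies in $U$. We view it in the coordinates $X_\pm=1/x_\pm$. Since $e$ has Lipschitz constant $2$, the set $G$ is a union of quadrants $(b_+,\infty)\times(b_-,\infty)$. For the same reason, its boundary within $(0,\infty)^2$ lies on the graph of $e$.

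Fix such a quadrant and substitute $X_\pm=b_\pm+\exp t_\pm$. Then $f$ is holomorphic when $(\Im t_+,\Im t_-)$ lies in $(0,\pi)^2$ or in $(-\pi,0)^2$, with equal boundary values on $\R^2$. By the edge-of-the-wedge theorem and translation invariance, it is also holomorphic on a tube over a neighborhood of $0$. By Bochner's theorem it extends to the tube over $(-\frac\pi2,\frac\pi2)^2$, that is, to $\{\Re X_\pm>b_\pm\}$.

These extensions agree on overlaps, so $m$ extends to $G+i\R^2$. By Bochner's theorem again and Lemma~\ref{L2.1}, the convex hull of $G$ lies in $U$. The graph of $e$ is disjoint from $U$, so $G$ is convex.

Each point of the graph near $\lambda_1$ therefore has a supporting line $c_+X_++c_-X_-=1$, with $c_\pm\ge0$ and $c_++c_-$ comparable to $d$. On a fixed neighborhood of $\lambda_1$, these lines are graphs $E=q(\lambda)$ with uniformly bounded $q''$. They touch $e$ from above, which proves the lemma.
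\end{proof}

Fix a compact interval $\Lambda'\subset\Lambda$. All constants below are uniform for $\lambda$ in a neighborhood of $\Lambda'$.

\begin{lemma}\label{L3.2}
We have $\partial_EN>0$ on $U$. The quotient
\[
a_t(\lambda)=\pi t^{-1/2}\bigl(n(\lambda)-N(e(\lambda)-t,\lambda)\bigr)
\]
is bounded for $0<t\le\ell$ and has a limit $a(\lambda)\ge0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
By \eqref{2.2}, $\Re\partial_E\rho>0$ on $\C_+$. By reflection and the minimum principle, the same is true on the lower half-plane and on $U$. Thus
\[
p(\tau)=\Re\partial_E\rho(e(\lambda)-\tau^2,\lambda)
\]
is positive and harmonic on the half-disk $\Re\tau>0$, $|\tau|^2<\frac85\ell$. It is uniformly bounded at the point where $\tau^2=-i\ell$. By the Herglotz representation, $\tau p(\tau)$ is bounded for $0<\tau\le\sqrt\ell$ and converges as $\tau\downarrow0$. It remains to note that $a_t=t^{-1/2}\int_0^{\sqrt t}2\tau p(\tau)\,d\tau$.
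\end{proof}

We next introduce coordinates adapted to the edge. Choose $r_0\in(0,1)$ with $2r_0<\dist(\Lambda',\partial\Lambda)$ and $6r_0+4r_0^2<\ell/4$. By Lemma~\ref{L3.1}, $e''$ is a locally finite signed measure. For $\lambda_0\in\Lambda'$, let
\[
K(\lambda_0)=1+\sup_{0<t\le r_0}t^{-1}|e''|([\lambda_0-t,\lambda_0+t]).
\]
By the maximal theorem, $K$ is in weak $L^1$, so $\sqrt K\in L^1(\Lambda')$. If $K=K(\lambda_0)$ is finite, then
\[
|e(\lambda)-e(\lambda_0)-e'(\lambda_0)(\lambda-\lambda_0)|\le K(\lambda-\lambda_0)^2,\qquad|\lambda-\lambda_0|\le r_0 .
\]
For such $\lambda_0$, put $r=r_0/\sqrt K$ and define $(\zeta,\sigma)$ by
\begin{equation}\label{3.1}
\lambda=\lambda_0+r\sigma,\qquad E=e(\lambda_0)+e'(\lambda_0)r\sigma-r_0^2\sigma^2+\zeta .
\end{equation}
For $\sigma\in[-1,1]$,
\begin{equation}\label{3.2}
0\le e(\lambda)-(E-\zeta)\le2r_0^2\sigma^2 .
\end{equation}
In particular, the rectangle $\zeta\in(-\ell,0)$, $\sigma\in[-1,1]$ lies in $U$, and $L$ vanishes on it. Also, $L$ is uniformly bounded for $|\zeta|<\ell$, $|\sigma|<1$. The two-constants theorem, applied first in $\sigma$ and then in $\zeta$, gives
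\begin{equation}\label{3.3}
L\le C|\Im\sigma|\quad\text{if }\zeta\in(-\ell,0),\qquad
L\le C\bigl(|\Im\sigma|+|\zeta|^{1/2}\bigr)\quad\text{if }|\zeta|<\ell,
\end{equation}
for all complex $\sigma$ with $|\sigma|\le\frac12$.

\begin{lemma}\label{L3.3}
The function $n$ is absolutely continuous on $\Lambda'$.
\end{lemma}

\begin{proof}
By \eqref{2.4} and \eqref{3.3}, $|\partial_\sigma\rho|\le C$ for $\zeta\in(-\ell,0)$ and $\sigma\in(-\frac12,\frac12)$. Letting $\zeta\uparrow0$, we see that $N$ is $C$-Lipschitz in $\sigma$ along the parabola $\zeta=0$. By \eqref{3.2} and Lemma~\ref{L3.2}, its value there differs from $n(\lambda)$ by at most $C|\sigma|$. Hence
\[
|n(\lambda)-n(\lambda_0)|\le C\sqrt{K(\lambda_0)}\,|\lambda-\lambda_0| .
\]
For $|\sigma|\ge\frac12$ this is true because $n$ is bounded. The difference quotients of the continuous function $n$ are thus dominated by a single $L^1$ function, so its distributional derivative is in $L^1$.
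\end{proof}

\begin{lemma}\label{L3.4}
We have $n'=0$ a.e.\ on $\Lambda'$.
\end{lemma}

\begin{proof}
For a.e.\ $\lambda_0$, the number $K(\lambda_0)$ is finite, $n$ is differentiable at $\lambda_0$, and $e$ has a second order Taylor expansion there. By the theorems of Egorov and Lusin, we may also assume that $\lambda_0$ belongs to, and is a density point of, a set on which $a$ is continuous and $a_t\to a$ uniformly. Suppose that $n'(\lambda_0)\ne0$.

Apply Lemma~\ref{L2.3} to $f$ in the coordinates \eqref{3.1}, with
\[
D=\{|\zeta|<\ell\}\setminus[0,\ell),\qquad B=\{|\zeta-i\ell/2|\le\ell/4\}.
\]
This is allowed by Lemma~\ref{L2.2}(i) and by the choice of $r_0$, which gives $\Im E>|\Im\lambda|$ for $\zeta\in B$ and $|\sigma|<2$. In the variable $\sqrt{-\zeta}$, the domain $D$ is a half-disk, so $h(\zeta)\ge2c\Re\sqrt{-\zeta}$ near $0$ for some $c>0$. Therefore $m$ extends to all small $(\zeta,\sigma)$ with
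\begin{equation}\label{3.4}
|\Im\sigma|<c\Re\sqrt{-\zeta}.
\end{equation}

Choose a real $\theta$ with $|\theta|<\min(c,1)/4$ and
\[
\beta:=-\pi r\theta\,n'(\lambda_0)>0 .
\]
For small $\epsilon>0$, let $\Phi_\epsilon(z,s)$ be the point with coordinates $\zeta=\epsilon^2z$, $\sigma=\theta\epsilon s$. Since $\Re\sqrt{-z}\ge|y|/2$ on $\D$, conditions (i) and (ii) of Lemma~\ref{L2.4} follow from \eqref{3.4} and \eqref{3.3}. Moreover, the functions
\[
\varphi_\epsilon(z)=\epsilon^{-1}\bigl(\rho(\Phi_\epsilon(z,z))-\pi n(\lambda_0)\bigr)
\]
are holomorphic on $\D\setminus[0,1)$ and have uniformly bounded imaginary parts.

We compute their limit on $(-1,0)$. For such $z$, the point $(E,\lambda)=\Phi_\epsilon(z,z)$ lies in $U$, and
\[
t:=e(\lambda)-E=\epsilon^2(\kappa z^2-z+o(1)),
\]
where $0\le\kappa\le2r_0^2\theta^2<1$ by \eqref{3.2}. Thus
\[
\varphi_\epsilon(z)=\pi\epsilon^{-1}(n(\lambda)-n(\lambda_0))-\epsilon^{-1}a_t(\lambda)\sqrt t .
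\]
By the choice of $\lambda_0$, this is bounded and converges in measure on $(-1,0)$ to
\[
\varphi(z)=-\beta z-a(\lambda_0)\sqrt{-z}\sqrt{1-\kappa z}.
\]
By normality, $\varphi_\epsilon\to\varphi$ locally uniformly on $\D\setminus[0,1)$. So condition (iii) of Lemma~\ref{L2.4} holds with $v=\Im\varphi$.

If $a(\lambda_0)>0$, then near $z=\frac12$,
\[
|v(x+i|y|)|=a(\lambda_0)\Re\sqrt{z(1-\kappa z)}-\beta|y| .
\]
Its Laplacian is a nonzero negative measure, which contradicts the first conclusion of Lemma~\ref{L2.4}. If $a(\lambda_0)=0$, then $v=-\beta y$. The second conclusion gives $(e(\lambda_0),\lambda_0)\in U$, which contradicts the definition of $e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L1.4}]
Since $\partial_EN>0$ on $U$, the image of $I$ is an interval $(N_1,N_2)$. Put
\begin{equation}\label{3.5}
I(\lambda)=\{E\mid N_1<N(E,\lambda)<N_2\},
\end{equation}
so that $I(\lambda_0)=I$. Suppose that $I(\lambda_*)\times\{\lambda_*\}\subset U$, and apply the preceding discussion with $(E_*-\ell,E_*+\ell)=I(\lambda_*)$. By Lemmas~\ref{L3.3} and \ref{L3.4}, $N$ is constant along each finite edge $e_\pm$. Hence $I(\lambda)\times\{\lambda\}\subset U$ for $|\lambda-\lambda_*|<|I(\lambda_*)|/20$. By continuity of $N$, the length $|I(\lambda)|$ is bounded below on compact sets of $\lambda$. So every $\lambda$ is reached from $\lambda_0$ in finitely many steps.
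\end{proof}

\section{Proofs of Theorem~\ref{T1.2} and Corollary~\ref{C1.3}}\label{S4}

We first pass from a family of segments to an open set. The first step of the next proof is Kotani's argument for a monotone parameter; compare Avila--Krikorian \cite{AK}.

\begin{lemma}\label{L4.1}
Let $(\zeta,\sigma)$ be real affine coordinates, with one axis parallel to the $E$-axis. Assume that $\cT_+$ contains every nonreal point with
\[
|\zeta|<2,\quad|\sigma|<2,\quad\Im\zeta\ge0,\quad\Im\sigma\ge0 .
\]
If $L=0$ a.e.\ on $\{\zeta\in Z,\ \sigma\in(-2,2)\}$, where $Z\subset(-1,1)$ has positive measure, then $U\ne\emptyset$.
\end{lemma}

\begin{proof}
Integrate $f$ against a test function of $(\Re\zeta,\Re\sigma)$. Since $f$ is bounded and holomorphic, the result is Lipschitz in $(\Im\zeta,\Im\sigma)$ on the closed positive quadrant without its vertex. So the boundary values of $f$ taken along the two axes agree a.e. The same is true on the negative quadrant.

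Fix a typical $\omega$. By \eqref{2.3}, for a.e.\ $\zeta\in Z$ the function $f(\zeta,\cdot)$ has equal boundary values a.e.\ on the two sides of $(-2,2)$. It is therefore holomorphic for $|\sigma|<2$. Apply Lemma~\ref{L2.3} with $D=2\D_+$ and $B=Z$. It extends $m$ to the set
\[
\zeta\in2\D_+,\qquad|\Re\sigma|<\tfrac12,\qquad|\Im\sigma|<\tfrac12h(\zeta).
\]

Let $\zeta_0\in Z$ be a density point with $L(\zeta_0,\cdot)=0$ a.e.\ on $(-2,2)$. For small $\epsilon$ we have $h(\zeta_0+\epsilon z)\ge cy$ on $\D_+$, and $h(\zeta_0+\epsilon z)\to1$ locally uniformly as $\epsilon\to0$. Let $\Phi_\epsilon(z,s)$ have coordinates $\zeta=\zeta_0+\epsilon z$, $\sigma=-\theta s$, with a small fixed $\theta>0$. Then conditions (i) and (ii) of Lemma~\ref{L2.4} hold with all $\epsilon_j=1$.

For $\Im\sigma>0$, we have $\rho(\zeta_0+\epsilon z,\sigma)\to\rho(\zeta_0,\sigma)$ by continuity on $\cT_+$. By Vitali's theorem, the convergence holds for $|\sigma|<\frac14$, locally uniformly in $z\in\D_+$, with a holomorphic limit $\rho_0(\sigma)$. In the upper half-plane, $\Im\rho_0=L(\zeta_0,\cdot)>0$. By upper semicontinuity of $L$, the function $\Im\rho_0$ vanishes on the real axis. Hence $\rho_0'(0)>0$. Condition (iii) now holds with $v(z)=\Im\rho_0(-\theta z)$, and $\partial_yv(0)<0$. Lemma~\ref{L2.4} completes the proof.
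\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Take $E_1\in I$ and a density point $\lambda_1$ of $Z$. For small $r>0$, Lemma~\ref{L4.1} applies in the coordinates $\lambda=\lambda_1+r\zeta$, $E=E_1+2r\zeta+r\sigma$. So $U\neq\emptyset$. By Lemma~\ref{L1.4}, there are $N_1<N_2$ such that the intervals \eqref{3.5} lie in $U$ for all $\lambda$. Let $E_\lambda$ be the midpoint of $I(\lambda)$, and let $\lambda\to+\infty$.

We have $N(\lambda\min F,\lambda)=0$. For every $\delta>0$, Dirichlet bracketing gives $N(\lambda(\min F+\delta),\lambda)\to\infty$. Thus $|I(\lambda)|=o(\lambda)$ and $E_\lambda/\lambda\to\min F$. Integrating \eqref{2.2} from $E_\lambda$ to $E_\lambda+i\lambda$, we get
\begin{equation}\label{4.1}
(N_2-N_1)\log\frac\lambda{|I(\lambda)|}\le\frac12\int\log\Bigl(1+\frac{\lambda^2}{(t-E_\lambda)^2}\Bigr)dN(t,\lambda)=L(E_\lambda+i\lambda,\lambda).
\end{equation}
Rescaling $x$ by $\sqrt\lambda$ shows that the right-hand side is at most $C\sqrt\lambda$. It also shows that $\lambda^{-1/2}m_\omega(E_\lambda+i\lambda,\lambda)$ is the value at $i$ of the Weyl function of a uniformly bounded potential. This value lies in a fixed compact subset of $\C_+$.

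The function $m_\omega(\cdot,\lambda)$ maps both $\C_+$ and the disk with diameter $I(\lambda)$ into $\C_+$. By the Schwarz lemma, the hyperbolic distance between its values at $E_\lambda$ and $E_\lambda+i\lambda$ is at most $\log(\lambda/|I(\lambda)|)+C$. Therefore $m_\omega(E_\lambda,\lambda)$ is within distance $C\sqrt\lambda$ of $i$, for every $\omega$.

The real matrix $T_x$ acts as a hyperbolic isometry which takes $m_\omega$ to $m_{S^x\omega}$, and it moves $i$ by the distance $2\log\|T_x\|$. We conclude that
\begin{equation}\label{4.2}
\log\|T_x(\omega;E_\lambda,\lambda)\|\le C\sqrt\lambda\qquad\text{for all }x\text{ and }\omega .
\end{equation}

Suppose that $W_\omega>\min F$ on $[a,b]$. For large $\lambda$, the solution with $u(a)=1$, $u'(a)=0$ is increasing and convex there. Over each subinterval $J$ it grows at least by the factor $\cosh\bigl(|J|\min_J\sqrt{\lambda W_\omega-E_\lambda}\bigr)$. Letting $\lambda\to\infty$ in \eqref{4.2} and then refining the partition, we obtain
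\[
\int_a^b\sqrt{W_\omega(x)-\min F}\,dx\le C,
\]
with $C$ independent of $a$, $b$ and $\omega$. Since $F$ is not constant, the integral over $\R$ is infinite for a.e.\ $\omega$, so a.e.\ $W_\omega$ attains $\min F$. For a minimal flow, the integral tends to infinity with $b-a$, uniformly in $a$ and $\omega$. So $\min F$ is attained on a relatively dense set. The limit $\lambda\to-\infty$ gives the same statements for $\max F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1.3}]
Almost every orbit avoids the maximum points of $F$. Apply Theorem~\ref{T1.2} to all intervals with rational endpoints. It shows that for a.e.\ $\lambda$, the zero set of $L(\cdot,\lambda)$ contains no interval. By \cite[Theorem A]{Eliasson}, $L(\cdot,\lambda)$ vanishes on the spectrum when $|\lambda|$ is small.
\end{proof}

\section{Proof of Theorem~\ref{T1.1}}\label{S5}

In this section $\Omega$ is the hull of $W$. To use Lemma~\ref{L4.1} for segments of fixed energy, we need the equation to be monotone in the coupling over long intervals.

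\begin{lemma}\label{L5.1}
Under the assumptions of Theorem~\ref{T1.1}, the following holds for a.e.\ $E>0$. For every sufficiently small $\lambda>0$ there is $X>0$ such that $\int_0^XW_\omega u^2\,dx$ is nonzero, with the same sign, for all $\omega$ and all nonzero real solutions $u$ of \eqref{1.3}.
\end{lemma}

\begin{proof}
Let $E=\eta^2/4$, where $\eta>0$ lies outside the countable group generated by the frequencies of $W$. We use the Pr\"ufer variable $\xi=e^{-i\eta x/2}(u'+i\eta u/2)$, normalized by $|\xi(0)|=1$. It obeys
\begin{equation}\label{5.1}
\xi'=\frac{\lambda W}{i\eta}\bigl(\xi-e^{-i\eta x}\bar\xi\bigr),\qquad 2Eu^2=|\xi|^2-\Re(e^{i\eta x}\xi^2).
\end{equation}
All estimates below are uniform over translates of $W$, so they pass to the hull.

In case (a), take $\lambda=0$ first. Then $\xi$ is constant, and $\frac{2E}X\int_0^XWu^2\,dx$ tends to the mean of $W$. Fix a large $X$ and use continuity in $\lambda$.

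In case (b), we may assume that the $\phi_k$ are distinct. As in \cite[Section 4]{Lukic3}, the function $\sum_k|c_k|^\alpha|\eta-\phi_k|^{-\alpha}$ is locally integrable, so $\sum_k|c_k|/|\eta-\phi_k|<\infty$ for a.e.\ $\eta$. For such $\eta$, the sum
\[
b(\eta)=\sum_k\frac{|c_k|^2}{\eta-\phi_k}
\]
is the boundary value of the Cauchy transform of a nonzero positive measure. We may therefore assume that $b(\eta)\ne0$.

Let $P$ be a real primitive of $W$; it is almost periodic by the Bohl--Bohr theorem. Put
\[
Q(x)=\sum_k\frac{c_ke^{-i\phi_kx}}{i(\eta-\phi_k)},\qquad\text{so that}\quad(Qe^{i\eta x})'=We^{i\eta x}.
\]
Take $X=M/\lambda$ with $M$ fixed, and let $\lambda\to0$. By \eqref{5.1}, $\xi=O(1)$ and $\xi'=O(\lambda)$ on $[0,X]$. Since $(|\xi|^2)'=\frac{2\lambda}\eta W\Im(e^{i\eta x}\xi^2)$, an integration by parts gives $|\xi|^2=1+O(\lambda)$ there. Another gives
\begin{align*}
2E\int_0^XWu^2\,dx={}&\Bigl[P|\xi|^2-\Re(Qe^{i\eta x}\xi^2)\Bigr]_0^X\\
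&+\frac{2\lambda}\eta\int_0^X\Bigl(\Im\bigl((Q-P)We^{i\eta x}\xi^2\bigr)-W\Im Q\,|\xi|^2\Bigr)dx .
\end{align*}
The almost periodic function $(Q-P)We^{i\eta x}$ has mean zero, and $-W\Im Q$ has mean $b(\eta)$. Since $\xi'=O(\lambda)$, averaging over long intervals of fixed length shows that the second line tends to $2Mb(\eta)/\eta$. The boundary term is bounded in modulus by $2\|P\|_\infty+2\|Q\|_\infty+o(1)$. It suffices to choose $M$ large.
\end{proof}

\begin{lemma}\label{L5.2}
There is a sequence of positive numbers $\lambda_j\to0$ such that a.e.\ $E>0$ obeys $L(E,\lambda_j)>0$ for infinitely many $j$.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, it is enough to prove the following for each $k$. Finitely many of the sets $\{E\mid L(E,\lambda)>0\}$, with $0<\lambda<1/k$, cover $(0,k)$ up to measure $2^{-k}$.

Suppose not, and take a countable union of these sets whose measure in $(0,k)$ is maximal. Its complement $Z\subset(0,k)$ has positive measure, and $L=0$ a.e.\ on $Z\times(0,1/k)$. Choose a density point $E_1$ of $Z$ and $\lambda_1\in(0,1/k)$ at which Lemma~\ref{L5.1} applies, say with sign $\pm$.

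The form $\pm\int_0^XW_\omega|u|^2\,dx$ is then positive definite on complex solutions at $(E_1,\lambda_1)$. By compactness it remains so at nearby complex points, for all $\omega$. So $\cT_+$ contains all nearby nonreal points with $\Im E\ge0$ and $\mp\Im\lambda\ge0$. Lemma~\ref{L4.1} applies in the coordinates $E=E_1+r\zeta$, $\lambda=\lambda_1\mp r\sigma$ with small $r$, and gives $U\ne\emptyset$. By Theorem~\ref{T1.2}, $W$ has recurrent extrema, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
For each $j$, Fubini's theorem provides $\omega_j\in\Omega$ and $X_j>0$ such that
\[
\|T_{X_j}(\omega_j;E,\lambda_j)\|>j^2+1
\]
on a set $Y_j\subset\{E\in(0,j)\mid L(E,\lambda_j)>0\}$ which misses at most measure $2^{-j}$ of that set. The translates of $W$ visit every neighborhood of $\omega_j$ along a relatively dense set of times. By continuous dependence on the potential, there are $R_j>0$ and $\delta_j\in(0,\lambda_j/2)$ with the following property. If $|\gamma-\lambda_j|\le\delta_j$ on an interval of length $R_j$, then that interval contains $[a_j,b_j]$ on which the transfer matrix of $H$ obeys
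\begin{equation}\label{5.2}
\|T_H(a_j,b_j;E)\|>j^2,\qquad E\in Y_j .
\end{equation}

Choose a smooth function $\varepsilon$ with $0<\varepsilon(t)\le t/2$, and with $\varepsilon\le\delta_j/(R_j+1)$ on $[\lambda_j/2,2\lambda_j]$ for every $j$. An envelope $\gamma$ as in the theorem takes the value $\lambda_j$ for all large $j$, and then stays within $\delta_j$ of it for a time $R_j$. So \eqref{5.2} holds for all large $j$. By Lemma~\ref{L5.2}, a.e.\ $E>0$ lies in infinitely many $Y_j$. Hence
\begin{equation}\label{5.3}
\sum_jj^{-2}\|T_H(a_j,b_j;E)\|=\infty\qquad\text{for a.e.\ }E>0 .
\end{equation}

We finish with an estimate of Last--Simon \cite{LS}. Let $w(E)$ be the minimum of the a.c.\ densities of the Dirichlet and Neumann spectral measures of $H$. The set $\{w>0\}$ is an essential support of the a.c.\ spectrum, and for every compact interval $J$,
\[
\sup_{x\ge0}\int_J\|T_H(0,x;E)\|^2w(E)\,dE<\infty .
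\]
By the Cauchy--Schwarz inequality, $\int_J\|T_H(a,b;E)\|\,w(E)\,dE$ is bounded uniformly in $a$ and $b$. So the series in \eqref{5.3} converges for a.e.\ $E$ with $w(E)>0$. Thus $w=0$ a.e.\ on $(0,\infty)$, and $H$ has no a.c.\ spectrum.

Finally, the solution of $\gamma'=-\varepsilon(\gamma)$, $\gamma(0)=1$, is a decreasing envelope of the required kind.
\end{proof}

\section{Proof of Theorem~\ref{T1.5}}\label{S6}

Let $\Omega\subset[-1,1]^{\mathbb Z}$ be the support of the law of $W$, or the hull of $W$ in part (ii), and let $S$ be the shift. Define $\cT_\pm$ by \eqref{2.1}, with the integral replaced by a sum over $1\le n\le X$. Green's identity now reads
\[
\Im(u_{n+1}\bar u_n)-\Im(u_n\bar u_{n-1})=\Im(E-\lambda W_n)|u_n|^2 .
\]
With $\psi$ decaying at $\pm\infty$ on $\cT_\pm$, put $m_\omega=-\psi_1/\psi_0\in\C_+$ and $\rho=-i\,\EE\log m_\omega$. Then \eqref{2.2} is the Thouless formula, and \eqref{2.3} was proved by Simon \cite{Simon}.

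In Lemma~\ref{L2.1}, the identity $L=|\Im\rho|$ has the same proof. Together with $0<\Re\rho<\pi$, it bounds $\rho$ on bounded sets, which is all that was used. At real points $\Im m_\omega=|m_\omega|^2\Im m_{S\omega}$, so $\Im\rho=0$. The rest of Sections~\ref{S2} and \ref{S3}, and Lemma~\ref{L4.1}, use only these properties and hold without change.

\begin{proof}[Proof of (i)]
As in Section~\ref{S4}, we obtain intervals $I(\lambda)$ with midpoints $E_\lambda$, for all $\lambda$. Let $\lambda\to+\infty$. Now $I(\lambda)\subset[-2-\lambda,2+\lambda]$, and the right-hand side of \eqref{4.1} is at most $C\log\lambda$. Also, $\lambda m_\omega(E_\lambda+i\lambda,\lambda)$ stays in a compact subset of $\C_+$. The argument for \eqref{4.2} therefore gives
\[
\|T_n(\omega;E_\lambda,\lambda)\|\le\lambda^C\qquad\text{for all }n\text{ and }\omega .
\]
Pass to a sequence of $\lambda$ along which $E_\lambda/\lambda\to w$. Suppose that $k$ consecutive terms of some $\omega\in\Omega$ differ from $w$. The transfer matrix across them has an entry asymptotic to $\lambda^k\prod(w-W_n)$, so $k\le C$.
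\end{proof}

\begin{proof}[Proof of (ii)]
We check Lemma~\ref{L5.1} for $E=2\cos(\eta/2)$, with $\eta\in(0,2\pi)$ outside the group generated by $2\pi$ and the frequencies. Put $s=\sin(\eta/2)$ and $\xi_n=e^{-i(n-1)\eta/2}(u_n-e^{-i\eta/2}u_{n-1})$. Then
\[
\xi_{n+1}-\xi_n=\frac{i\lambda W_n}{2s}\bigl(\xi_n-e^{-in\eta}\bar\xi_n\bigr),\qquad 2s^2u_n^2=|\xi_n|^2-\Re(e^{in\eta}\xi_n^2).
\]
The case of nonzero mean is as before. In the other case, take the $\phi_k$ distinct modulo $2\pi$, and choose a real almost periodic $P$ with $P_n-P_{n-1}=W_n$. For a.e.\ $\eta$, put
\[
Q_n=\sum_k\frac{c_ke^{-i\phi_kn}}{1-e^{-i(\eta-\phi_k)}},\qquad\text{so that}\quad Q_ne^{in\eta}-Q_{n-1}e^{i(n-1)\eta}=W_ne^{in\eta}.
\]
Sum by parts up to $X=\lfloor M/\lambda\rfloor$. This again gives $|\xi_n|^2=1+O(\lambda)$, and it expresses $2s^2\sum W_nu_n^2$ as a boundary term of the same size as before, plus
\[
-\frac\lambda s\sum_{n=1}^X\Bigl(\Im\bigl((Q_n-P_n)W_ne^{in\eta}\xi_n^2\bigr)-W_n\Im Q_n\,|\xi_n|^2\Bigr)+O(\lambda^2X).
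\]
The mean of $-W\Im Q$ is $\frac12\sum_k|c_k|^2\cot\frac{\eta-\phi_k}2$. Up to a constant factor, this is a.e.\ the boundary value of the Herglotz transform of a nonzero positive atomic measure on the circle. So it is nonzero a.e., and Lemma~\ref{L5.1} follows.

Lemma~\ref{L5.2} now holds on $(-2,2)$, with part (i) in place of Theorem~\ref{T1.2}. Here we use that part (i) was proved for every $\omega\in\Omega$, and in particular for $W$ itself.

Choose $\varepsilon$ as in Section~\ref{S5}. For large $j$, let $n$ be the first index with $\gamma_{n+1}<\lambda_j$. Then $\gamma_n\in[\lambda_j,2\lambda_j]$, because $\varepsilon(t)\le t/2$. So the next $R_j$ terms lie within $\delta_j$ of $\lambda_j$, and \eqref{5.3} holds a.e.\ on $(-2,2)$. The estimate of \cite{LS} is also valid for discrete operators, with the spectral measures of the operator and of its restriction to $\{n\ge2\}$. This completes the proof.
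\end{proof}

\end{document}
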